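# Number-conserving rate equation with random weights for sympathetic cooling of a boson gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a number-conserving rate equation that follows the sympathetic cooling of an ideal Bose gas from an empty ground state to a fully grown condensate. The 1 in each Bose factor $n+1$ is replaced by a fixed exponential random number. Without assuming factorization or an equilibrated band, we prove that the equation is asymptotically exact in two limits: the thermodynamic limit with smooth rate coefficients, and the limit of many atoms in a fixed trap with arbitrary positive coefficients. In the first limit we find the growth curve and the distribution of the formation time in closed form. The usual factorized equation is wrong there at leading order, even for the mean condensate number.

## I. INTRODUCTION

A gas whose atoms rarely collide with each other can still be cooled by contact with a colder gas of another species. If the atoms are bosons, a condensate may then grow from a ground state that initially holds a few atoms, or none. A kinetic description has to connect a regime in which single atoms matter with one in which a single level holds a finite fraction of the gas.

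The theory starts from the master equation of Lewenstein, Cirac and Zoller [1]. Papenbrock, Salgueiro and Weidenmüller [2] closed it by factorizing correlations between levels, and noted that this may fail for a highly occupied ground state (see also [3]). Salgueiro [4] combined number-conserving operators with the band picture of Ref. [5], and obtained rate equations intended for every ground-state population. That derivation also factorizes the probabilities, and it assumes an upper band in equilibrium. The theory of Ref. [6] retains the condensate statistics but assumes that the other atoms thermalize quickly.

Rigorous results exist for continuum kinetic equations of bosons in a heat bath [7,8]. For regular rates the condensate emerges as a Gamma-shaped peak of width $1/t$ [9,10]. These equations do not resolve individual levels, so they do not describe how the ground state acquires the atoms of the peak. A deterministic cascade into a ground state with nonzero initial amplitude was recently derived in Ref. [11].

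The aim of this work is a closure whose error provably vanishes. We assign to each level an independent exponential weight $\xi_i$ of mean one. In the thermodynamic limit, the resulting rate equation and the master equation both give
$$
\frac{n_k}{N_0}\longrightarrow p_k(\tau;\xi)=\frac{\xi_k e^{-e_k\tau}}{\sum_j\xi_j e^{-e_j\tau}} .
$$
Here $N_0$ is the final condensate number, $e_k$ is the level energy in units of the gap, and $\tau$ is a rescaled time. The factorized equation gives this expression with all $\xi_j=1$.

The idea that amplified spontaneous emission leaves a random amplitude is classical in superfluorescence [12]. It underlies rigorous work on population processes [13,14], and the associated timing jitter has been observed in photon condensates [15]. To our knowledge, the conservative equation with one weight per level, its two derivations, and the explicit growth law are new.

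Section II describes the system and the rate equation. Section III treats the thermodynamic limit, and Section IV a fixed trap. Section V concludes.

## II. DESCRIPTION OF THE SYSTEM

Bosons occupy the bound levels $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$ of a trap of depth $E$. Energies are measured in units of $k_BT_B$, where $T_B$ is the coolant temperature. We neglect the interaction among the bosons. In the notation of Ref. [4] this means $u_{\vec n}=1$ and $v_{\vec n}=0$.

The Liouvillian of Refs. [2,4] has jump operators $a_i^\dagger a_j$ and preserves diagonal density matrices. On these it defines the Markov process
$$
j\to i\ \text{ at rate } W_{ij}\,n_j(n_i+1),\qquad i\to\text{continuum at rate }\Lambda_i(t)\,n_i . \tag{1}
$$
The coefficients $W_{ij}=2\Gamma^{i,j}$ obey $W_{ij}e^{-\epsilon_j}=W_{ji}e^{-\epsilon_i}$.

We compare this process with the rate equation
$$
\frac{dn_i}{dt}=\sum_j\Big[W_{ij}\,n_j(n_i+\xi_i)-W_{ji}\,n_i(n_j+\xi_j)\Big]-\Lambda_i n_i , \tag{2}
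$$
where the weights $\xi_i>0$ are constant in time. Apart from evaporation, Eq. (2) conserves $\sum_i n_i$ for every choice of weights. For $\xi_i\equiv1$ it is the factorized equation of Ref. [2]. A bar denotes quantities evaluated on that solution.

We need one property of a single level with birth rate $b(t)(n+1)$ and death rate $d(t)n$, for prescribed $b$ and $d$ [16]. Its generating function satisfies $\partial_tG=(s-1)[b\,\partial_s(sG)-d\,\partial_sG]$. This is solved by $G=[1+\bar n(1-s)]^{-1}$ with $\dot{\bar n}=b+(b-d)\bar n$. A geometric distribution, including the vacuum, therefore stays geometric. With a unit exponential variable $\xi$ it can be represented as
$$
n=\Big\lfloor \frac{\xi}{\ln(1+1/\bar n)}\Big\rfloor=\xi\bar n+O(1+\xi). \tag{3}
$$

We use this property through a coupling. Select finitely many levels of (1), and attach to each an independent process of the above type. Let corresponding jumps occur together at the smaller of their two rates. Suppose that the true coefficients are within $\eta$ of the prescribed ones, and that the selected occupations are at most $H\ge1$. The two systems then separate at a rate
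$$
O\big(\eta H+H^2\max W_{ij}\big), \tag{4}
$$
where the maximum is over the selected levels. The second term accounts for jumps between them.

Below, $C$ and $c$ denote positive constants independent of the system size.

## III. RATE EQUATION IN THE THERMODYNAMIC LIMIT

We make the following assumptions.

(i) The energies are $\epsilon_i=\Delta e_i$, where $0=e_0<1=e_1\le e_2\le\dots$ is fixed and $\#\{i:e_i\le x\}\sim c_0x^\alpha$ with $\alpha>1$. We put $V=\Delta^{-\alpha}$ and let $\Delta\to0$. The limiting density of states is $m(d\epsilon)=c_0\alpha\epsilon^{\alpha-1}d\epsilon$ on $[0,E]$. In three dimensions, $\alpha=3$ for a harmonic trap and $\alpha=3/2$ for a box.

(ii) The coefficients are $W_{ij}=V^{-1}e^{-\epsilon_i}K(\epsilon_i,\epsilon_j)$, with $K$ symmetric, strictly positive and $C^2$ on $[0,E]^2$. Evaporation acts during an initial stage $t<t_e$, at a Lipschitz rate $\Lambda(\epsilon_i)\ge0$.

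(iii) The initial occupations are independent geometric variables with means $f(\epsilon_i)$, conditioned on the total $N=\lfloor\sum_if(\epsilon_i)\rfloor$. The function $f\ge0$ is continuous and not identically zero. This includes canonical states above the critical temperature, and states with empty low levels. Equation (2) starts from $n_i(0)\propto\xi_if(\epsilon_i)$, normalized to $N$.

(iv) The factorized solution retains $\rho V+o(V)$ atoms at time $t_e$, with $\rho>\rho_c=\int m(d\epsilon)/(e^\epsilon-1)$.

For example, (ii) holds in a periodic box when the density fluctuations of the coolant are spatially uncorrelated and have a smooth positive spectrum $J$. The golden-rule rate is then proportional to $J(\epsilon_j-\epsilon_i)\int|\psi_i|^2|\psi_j|^2$, and the integral equals the inverse volume.

We define
$$
\rho_0=\rho-\rho_c,\qquad N_0=\rho_0V,\qquad \nu_*=\frac{m}{e^\epsilon-1}+\rho_0\delta_0,\qquad \kappa=\int K(0,\epsilon)\,\nu_*(d\epsilon).
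$$
Thus $\kappa$ is the equilibrium rate of spontaneous transitions into the ground state.

We call positive weights *admissible* if $(\xi_0+\dots+\xi_{j-1})/j\to1$. Almost every sequence of independent unit exponentials is admissible, and so is $\xi_i\equiv1$.

The process (1) and Eq. (2) with fixed admissible weights are treated together. For the process, set $\xi_i=1$ in the estimates. For Eq. (2), omit martingales and expectations. We fix an arbitrary $L$ and consider times $t\le L/\Delta$. Constants may depend on $L$ and on the weights.

Introduce the measures
$$
\nu_t=\frac1V\sum_in_i(t)\delta_{\epsilon_i},\qquad w=\frac1V\sum_i\xi_i\delta_{\epsilon_i},
$$
and the norm $\|\mu\|=\sup\{\int\varphi\,d\mu:|\varphi|\le1,\ \mathrm{Lip}\,\varphi\le1\}$. Admissibility gives $w\to m$ and $\sum_{0<\epsilon_i\le r}\xi_i\le CVr^\alpha$. Summation by parts then yields
$$
\frac1V\sum_{0<\epsilon_i\le r}\frac{\xi_i}{\epsilon_i}\le Cr^{\alpha-1},\qquad \frac1V\sum_i\xi_ie^{-c\epsilon_it}\le C(1+t)^{-\alpha}. \tag{5}
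$$

The unconditioned total in (iii) has variance $s^2\asymp V$. By the local limit theorem [17], its point probabilities equal the Gaussian density up to $o(1/s)$, uniformly. This remains true when finitely many levels are removed. Consequently $\mathbb E\,n_i(0)\le C$, and any fixed set of levels is asymptotically independent and geometric with mean $f(0)$. The conditioning increases probabilities by at most $O(\sqrt V)$, so Chebyshev's inequality gives $\nu_0\to fm$ in probability. For Eq. (2) we have $n_i(0)\le C\xi_i$ and $\nu_0\to fm$ directly.

In both dynamics the drift of $n_i$ is exactly $\xi_ib(\epsilon_i)+g(\epsilon_i)n_i$, where
$$
\begin{aligned}
b(\epsilon)&=e^{-\epsilon}\int K(\epsilon,\epsilon')\,\nu(d\epsilon'),\\
g(\epsilon)&=b(\epsilon)-\int K(\epsilon,\epsilon')e^{-\epsilon'}(\nu+w)(d\epsilon')-\Lambda(\epsilon)1_{t<t_e}.
\end{aligned} \tag{6}
$$
Both functions are uniformly bounded and uniformly Lipschitz in $\epsilon$.

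### A. Thermalization

The drift $bw+g\nu$ of $\nu_t$ is a Lipschitz function of $(\nu,w)$ in the norm $\|\cdot\|$, on bounded sets of positive measures. Let $M_t$ be the martingale part of $\nu_t$. For any solution $\nu'$ of Eq. (2) with weight measure $w'$, Gronwall's inequality gives
$$
\sup_{t\le T}\|\nu_t-\nu'_t\|\le C_T\Big(\|\nu_0-\nu'_0\|+\|w-w'\|+\sup_{t\le T}\|M_t\|\Big). \tag{7}
$$
Jumps occur at total rate $O(V)$ and change $\int\varphi\,d\nu$ by $O(1/V)$. The measure $M_t$ has total variation at most $C_T$, and the set of test functions is compact in the supremum norm. Doob's inequality on a finite net therefore gives
$$
\mathbb P\Big(\sup_{t\le T}\|M_t\|>\eta\Big)\le C_{T,\eta}/V, \tag{8}
$$
uniformly over initial configurations with at most $N$ atoms. In particular, both dynamics retain $\rho V+o(V)$ atoms at time $t_e$.

We next show that Eq. (2) without evaporation relaxes uniformly in its initial data. We use a variant of the entropy method of Ref. [8]. Put
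$$
\lambda_i=e^{-\epsilon_i}(n_i+\xi_i),\qquad z_i=\frac{n_i}{\lambda_i},\qquad y_i=(1-e^{-\epsilon_i})\frac{n_i+\xi_i}{\xi_i}.
$$
Equation (2) becomes $\dot n_i=V^{-1}\sum_jK(\epsilon_i,\epsilon_j)\lambda_i\lambda_j(z_j-z_i)$. With $\mathcal N=\sum_in_i$, define
$$
\Phi=\frac{\xi_0}{V}\ln\frac{\mathcal N+\xi_0}{n_0+\xi_0}+\frac1V\sum_{i\ne0}e^{\epsilon_i}\xi_i\,(y_i-1-\ln y_i)\ \ge0 .
$$
At fixed $\mathcal N$ we have $\partial\Phi/\partial n_i=(z_i-1)/V$. Hence
$$
\dot\Phi=-\frac1{2V^2}\sum_{i,j}K(\epsilon_i,\epsilon_j)\lambda_i\lambda_j(z_i-z_j)^2\le-cD, \tag{9}
$$
where $D=V^{-1}\sum_i\lambda_i(z_i-z)^2$ and $z=\mathcal N/\sum_i\lambda_i\le e^E$.

Let $\Sigma=V^{-1}\sum_i|n_i-\lambda_i|$, and note that $n_i-\lambda_i=\xi_i(y_i-1)$. For $y>0$,
$$
\frac{(y-1)^2}{2(1+y)}\le y-1-\ln y\le|y-1|+\sqrt{|y-1|/y}.
$$
We apply the Cauchy–Schwarz inequality, using $y_i\ge c\epsilon_i$ and Eq. (5). This gives
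$$
\Sigma\le C\sqrt\Phi+o(1),\qquad \Phi\le C(\Sigma+\sqrt\Sigma)+o(1), \tag{10}
$$
where the $o(1)$ terms come from the ground state. Since $\Sigma\le C$, also $\Phi\le C$.

Consider any sequence of configurations with $\Delta\to0$ and $\mathcal N/V\to\rho$. We claim that $D\to0$ implies $\Sigma\to0$, and that $\Sigma\to0$ implies $\nu\to\nu_*$.

If $D\to0$, then $V^{-1}\sum_i|n_i-z\lambda_i|\le C\sqrt D\to0$. Every limit point $(\nu',z')$ therefore satisfies
$$
(1-z'e^{-\epsilon})\,\nu'=z'e^{-\epsilon}m .
$$
For $z'>1$ the two sides have opposite signs near $\epsilon=0$. For $z'<1$ the mass of $\nu'$ is below $\rho_c$. Thus $z\to1$, and so $\Sigma\to0$. If $\Sigma\to0$, the same identity holds with $z'=1$, and its only solution of mass $\rho$ is $\nu_*$. This proves the claim.

Now take any sequence of solutions with $\Delta\to0$ and $\mathcal N/V\to\rho$, observed at times $t\to\infty$. By Eq. (9), $D\le C/t$ at some earlier time. At that time $\Sigma\to0$ and hence $\Phi\to0$. Since $\Phi$ decreases, Eq. (10) gives $\Sigma\to0$ at time $t$, so $\nu_t\to\nu_*$. The sequence was arbitrary. For each $\eta$ there is thus a time $T'$ after which every solution lies within $\eta/2$ of $\nu_*$, provided that $\Delta$ and $|\mathcal N/V-\rho|$ are small.

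To transfer this to the process, use the windows $[t_e+lT',\,t_e+(l+2)T']$ with $l=0,1,\dots$. On each window, compare the process with the factorized solution started from its current configuration. By Eqs. (7) and (8), the process is within $\eta$ of $\nu_*$ on the second half of the window, except with probability $O(1/V)$. There are $O(1/\Delta)$ windows, and $V\Delta\to\infty$. Hence, for every $\eta>0$, there is a $T\ge t_e$ with
$$
\mathbb P\Big(\sup_{T\le t\le L/\Delta}\|\nu_t-\nu_*\|>\eta\Big)\to0 . \tag{11}
$$
This establishes, at the level of the energy distribution, the equilibrium of the upper band assumed in Ref. [4]. It leaves open how the mass $\rho_0$ is shared among the lowest levels.

### B. Gain

For $t\ge t_e$, Eq. (6) can be written as
$$
g(\epsilon)=-(1-e^{-\epsilon})\int K(\epsilon,\epsilon')\,\nu(d\epsilon')+\int K(\epsilon,\epsilon')\,\sigma(d\epsilon'),
$$
with $\sigma=(1-e^{-\epsilon})\nu-e^{-\epsilon}w$. The measure $\sigma$ vanishes for $(\nu,w)=(\nu_*,m)$. Since $K$ is $C^2$, the last integral changes by $O(\epsilon\|\sigma\|)$ between $0$ and $\epsilon$. Therefore
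$$
g(\epsilon)-g(0)=-\kappa\epsilon+O\big(\epsilon\,[\epsilon+\|\nu-\nu_*\|+\|w-m\|]\big). \tag{12}
$$
Since $K$ is positive, the same identity gives a $c>0$ such that
$$
g(\epsilon)-g(0)\le-c\epsilon\quad\text{on }[0,E] \tag{13}
$$
whenever $\Delta$ and $\|\nu-\nu_*\|$ are small.

Let $B$ be an upper bound for $b$, and define
$$
\Theta(t)=\frac{2B}{\rho_0V}\sum_{\epsilon_i\le r}\xi_ie^{-c\epsilon_it}.
$$
By Eq. (5), $\int_0^{L/\Delta}\Theta\,dt\le Cr^{\alpha-1}+CL/(V\Delta)$. Fix $r$ so that this is below $2^{-\alpha-1}$ for small $\Delta$. Next fix $\eta_0$ so that $\|\nu-\nu_*\|\le\eta_0$ implies both Eq. (13) and $\nu([0,r])\ge\rho_0/2$.

Let $T_0\ge1$ be the corresponding time in Eq. (11). Let $\zeta$ be the first time from $T_0$ on at which $\|\nu_t-\nu_*\|>\eta_0$, capped at $L/\Delta$. Then $\mathbb P(\zeta<L/\Delta)\to0$.

The quantity to be controlled is the inverse gain of the ground state,
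$$
u(t)=\exp\Big(-\int_0^tg(0)\,ds\Big),\qquad U(t)=\mathbb E[u(t);\,t<\zeta].
$$
Between $T_0$ and $\zeta$, the drift of $un_i$ is at most $-c\epsilon_iun_i+B\xi_iu$. Bounded coefficients give $\mathbb E[un_i(T_0)]\le C\xi_i$. Multiplying by $e^{c\epsilon_it}$ and stopping at $\zeta$, we obtain
$$
\mathbb E[un_i(t);\,t<\zeta]\le\xi_i\Big(Ce^{-c\epsilon_it}+B\int_{T_0}^te^{-c\epsilon_i(t-s)}U(s)\,ds\Big). \tag{14}
$$

We sum this over $\epsilon_i\le r$. These levels hold at least $\rho_0V/2$ atoms for $T_0\le t<\zeta$, so
$$
U(t)\le C(1+t)^{-\alpha}+\int_{T_0}^t\Theta(t-s)U(s)\,ds .
$$
Integration over $t$ first gives $\int U\,dt\le C$. Now split the convolution at $s=t/2$. By Eq. (5), the part $s<t/2$ is at most $C(1+t)^{-\alpha}$. The other part is at most $\frac12(1+t)^{-\alpha}\sup_s(1+s)^\alpha U(s)$. It follows that
$$
U(t)\le C(1+t)^{-\alpha}. \tag{15}
$$
Inserting this in Eq. (14) gives, for $i\ne0$ and $t\ge T_0$,
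$$
\mathbb E[un_i(t);\,t<\zeta]\le C\xi_i\big(e^{-c\epsilon_it/2}+t^{-\alpha}/\epsilon_i\big). \tag{16}
$$

### C. Seeds

Because the bound (15) is integrable, the fluctuations of the lowest levels freeze early. To show this, fix $R$ and set
$$
G_k(t)=\int_0^tg(\epsilon_k)\,ds,\qquad Y_k=n_ke^{-G_k},\qquad 0\le k\le R .
$$
Since $|g(\epsilon_k)-g(0)|\le C\Delta e_k$, we have $e^{-G_k}\le Cu$ for $t\le L/\Delta$.

Take $T\ge T_0$. By Eq. (7), the coefficients of these levels differ on $[0,T]$ by $o(1)$ from those of the factorized solution at $\epsilon=0$. Their occupations are bounded in probability on that interval, and $W_{ij}=O(1/V)$. The coupling (4) shows that $n_0(T),\dots,n_R(T)$ are asymptotically independent and geometric, with common mean $\bar n_0(T)$. For Eq. (2), linearity gives instead $n_k(T)=\xi_k\bar n_0(T)+o(1)$.

The deterministic number
$$
a=\bar u(T)\bar n_0(T)=\bar n_0(0)+\int_0^T\bar b(0)\,\bar u\,dt
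$$
is at least $c$, independently of $T$. Equation (15), applied to the factorized solution, then gives $\bar n_0(T)\ge cT^\alpha$. Let first $\Delta\to0$ and then $T\to\infty$. By Eq. (3),
$$
\big(Y_k(T)/a\big)_{k\le R}\longrightarrow(\chi_k)_{k\le R}. \tag{17}
$$
For the process, the $\chi_k$ are independent unit exponentials and the convergence is in distribution. For Eq. (2), $\chi_k=\xi_k$.

It remains to control $Y_k$ after time $T$. We have $dY_k=\xi_kb(\epsilon_k)e^{-G_k}dt+dM_k$, where the martingale $M_k$ satisfies
$$
d\langle M_k\rangle\le Ce^{-2G_k}(n_k+1)\,dt\le C(Y_ku+u^2)\,dt .
$$
Put $I=\int_{T-1}^\zeta u\,dt$. Equation (15) gives $\mathbb E I\le CT^{1-\alpha}$. Since $g$ is bounded, $u\le CI$ on $[T,\zeta]$.

On this interval the drift of $Y_k$ therefore contributes at most $CI$, and the quadratic variation is at most $CI(\sup Y_k+I)$. The supremum is bounded in probability, because $Y_k$ is a nonnegative submartingale with $\mathbb E\,Y_k(\zeta)\le C$. In the same double limit we conclude that
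$$
\sup_{T\le t\le\zeta}|Y_k(t)-Y_k(T)|\to0\quad\text{in probability.} \tag{18}
$$

### D. Growth

Equations (11) and (12), with arbitrarily small $\eta$, imply
$$
\sup_{t\le L/\Delta}|G_k(t)-G_0(t)+\kappa\Delta e_kt|\to0
$$
in probability. Put $t=\tau/(\kappa\Delta)$ with $\tau<\kappa L$. Together with Eqs. (17) and (18), this gives
$$
\frac{n_k(t)}{n_0(t)}\longrightarrow\frac{\chi_k}{\chi_0}e^{-e_k\tau},\qquad k\le R, \tag{19}
$$
jointly and uniformly for $T\le t\le\zeta$.

To normalize these ratios, fix $\tau>0$ and a small $r'>0$. Equations (5) and (16) give
$$
\mathbb E\Big[u\sum_{i>R,\ \epsilon_i\le r'}n_i;\ t<\zeta\Big]\le C\sum_{i>R}\xi_ie^{-ce_i\tau/(2\kappa)}+C\tau^{-\alpha}r'^{\,\alpha-1}.
$$
The right side is small for large $R$ and small $r'$. Moreover $1/(uV)=n_0/(VY_0)\le C/Y_0$, which is bounded in probability by Eqs. (17) and (18). The levels in this sum thus hold an arbitrarily small fraction of the atoms.

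On the other hand, Eq. (11) gives $\nu_t([0,r'])\to\rho_0+O(r'^{\,\alpha-1})$. Hence $\sum_{k\le R}n_k/N_0\to1$ in probability, when first $\Delta\to0$ and then $R\to\infty$. With Eq. (19) this proves $n_k/N_0\to p_k(\tau;\chi)$.

Finally, let $t_x$ be the first time at which $n_0\ge xN_0$, for $0<x<1$. The result just obtained gives
$$
\liminf\mathbb P(\kappa\Delta t_x\le\tau)\ge\mathbb P\big(p_0(\tau;\chi)>x\big).
$$
For the opposite bound, note that $n_0$ is bounded in probability on $[0,T]$. At later times,
$$
\frac{n_0}{N_0}\le\frac{\nu_t([0,r'])}{\rho_0}\,\frac{n_0}{\sum_{k\le R}n_k}.
$$
By Eqs. (11) and (19), the right side is uniformly close to $\chi_0/\sum_{k\le R}\chi_ke^{-e_k\tau}$ when $T$ is large and $r'$ is small. This expression increases with $\tau$. Letting $R\to\infty$ gives the matching upper bound. Integrating over the exponential variables, we arrive at the following result.

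**Theorem 1.** *Assume (i)–(iv), put $t=\tau/(\kappa\Delta)$ with $\tau>0$, and let $\Delta\to0$.*

*(a) For all admissible weights, the solution of Eq. (2) satisfies $n_k(t)/N_0\to p_k(\tau;\xi)$.*

*(b) For the master equation, $n_k(t)/N_0$ converges in distribution to $p_k(\tau;\xi)$, where the $\xi_j$ are independent unit exponentials. The convergence is joint for finitely many $k$ and $\tau$, with the same $\xi$ throughout.*

*(c) For the master equation, the formation time obeys*
$$
\mathbb P(\kappa\Delta t_x\le\tau)\to\prod_{j\ge1}\Big(1+\frac{x}{1-x}\,e^{-e_j\tau}\Big)^{-1}. \tag{20}
$$

### E. Failure of factorization

Write $q_j=e^{-e_j\tau}$ and $q=\sum_{j\ge1}q_j$. By part (a), the factorized equation gives $\bar n_0/N_0\to1/(1+q)$. For the isotropic harmonic trap this equals $(1-e^{-\tau})^3$.

By part (b) and bounded convergence, the true mean is
$$
\frac{\mathbb E\,n_0}{N_0}\to F(\tau)=\int_0^\infty\frac{ds}{(1+s)^2}\prod_{j\ge1}\frac1{1+sq_j}. \tag{21}
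$$
To obtain this formula, put $Z=\sum_l\xi_lq_l$ and use $1/Z=\int_0^\infty e^{-sZ}ds$. For every $j$,
$$
\mathbb E\,\frac{\xi_j}{Z}=\int_0^\infty\frac{ds}{1+sq_j}\prod_{l\ge0}\frac1{1+sq_l}.
$$
This is strictly smallest for $j=0$. Since $\sum_jq_j\,\mathbb E(\xi_j/Z)=1$, we find
$$
F(\tau)<\frac1{1+q}\qquad\text{for every }\tau>0 .
$$
Factorization thus overestimates the mean condensate number by an amount proportional to $N_0$.

At late times the error in the depletion becomes arbitrarily large in relative terms. Indeed,
$$
\frac{sq}{1+sq}\le1-\prod_{j\ge1}(1+sq_j)^{-1}\le\min(1,sq).
$$
Integrating either bound against $(1+s)^{-2}$ gives $1-F\sim q\ln(1/q)$ as $\tau\to\infty$. The factorized value is $q/(1+q)$, which is smaller by a factor asymptotic to $\tau$.

## IV. RATE EQUATION FOR A FIXED TRAP

We now drop the smoothness assumption. The finite set of levels is fixed, degenerate excited levels are allowed, and $N\to\infty$. The $W_{ij}$ are arbitrary positive numbers obeying detailed balance, and the $\Lambda_i$ are bounded. Initially the gas is in a number state. All levels below some energy are empty, and each remaining level holds at least $cN$ atoms. Equation (2) starts from the same occupations.

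Use the time $s=Nt\le S=L\ln N$, with $L$ arbitrary. Write $x=n/N$ for the process and $x'=n'/N$ for the solution of Eq. (2). Both have drift $x_i(Ax)_i+O(1/N)$, evaluated at their own state, where $A_{ij}=W_{ij}-W_{ji}$. Detailed balance gives $A_{ij}\ge a_0>0$ for $\epsilon_i<\epsilon_j$, and $A_{ij}=0$ for equal energies.

Statements about the process hold with probability tending to one. Constants may depend on $\max_i(\xi_i+1/\xi_i)$, which is bounded in probability. Exponents of $N$ do not depend on it.

### A. Seeds

Put $s_*=\theta\ln N$ with $\theta$ small. The inequalities of Doob and Gronwall give
$$
|x-\bar x|+|x'-\bar x|\le N^{-1/3}\quad\text{on }[0,s_*].
$$
All rates per atom are bounded in the time $s$. For small $\theta$, the initially empty levels therefore stay below $N^{1/10}$ atoms, and the other levels keep $\bar x_i\ge N^{-1/6}$.

In these units the separation rate (4) for the initially empty levels is $O(N^{-1/3+1/10})$. At time $s_*$ they thus coincide with independent geometric variables of means $\bar n_i(s_*)$. We define their weights by Eq. (3), and draw the remaining weights independently.

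Each initially empty level lies below almost all atoms, so it grows at a rate of at least $a_0/2$. Hence $\bar n_i(s_*)\ge cN^{a_0\theta/2}$. Linearity of its equation also gives
$$
n'_i(s_*)=\xi_i\bar n_i(s_*)\,[1+O(N^{-1/3}\ln N)].
$$
There is consequently a $\gamma\in(0,1/10]$ such that all levels satisfy
$$
n'_i(s_*)\ge N^{2\gamma},\qquad |\ln(x_i/x'_i)|(s_*)\le N^{-\gamma}. \tag{22}
$$
From now on we condition on the history up to $s_*$, including the weights.

### B. Scattering

The gas may pass through several transient condensates. Two properties of Eq. (2) control this cascade.

First, the energy decreases at a rate of at least $ch-O(1/N)$, where $h=\sum_{\epsilon_i\ne\epsilon_j}x'_ix'_j$. Therefore
$$
\int_0^Sh\,ds\le C. \tag{23}
$$

Second, a level that has emptied does not refill. Let $Q_i=\sum_{\epsilon_j<\epsilon_i}x'_j$. Then
$$
\dot Q_i\ge a_0Q_i(1-Q_i)-CQ_iS/N,\qquad -CQ_i\le(Ax')_i\le C(1-Q_i). \tag{24}
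$$
Call level $i$ *active* from $s_*$ until the first time $s_i$ at which $n'_i=N^\gamma$. If $s_i<S$, Eqs. (22) and (24) give $\int_{s_*}^{s_i}Q_i\,ds\ge c\ln N$. Hence $Q_i\ge c$ at some time before $s_i$. From then on $1-Q_i$ decays exponentially down to $O(S/N)$. It follows that
$$
\int_{s_i}^S(1-Q_i)\,ds\le C,\qquad n'_i\le CN^\gamma\ \text{ on }[s_i,S]. \tag{25}
$$

### C. Growth

Define the errors
$$
X=\max_{i\text{ active}}|\ln(x_i/x'_i)|,\qquad Y=\sum_i|x_i-x'_i|,
$$
and stop the process if $X+Y$ exceeds $N^{-\gamma/8}$.

Before stopping, the growth rate of an inactive level of the process is at most $C(1-Q_i)+CY$. By Eq. (25) its time integral is bounded. The maximal inequality for supermartingales then keeps that level below $N^{2\gamma}$ atoms.

An active level holds at least $N^\gamma/2$ atoms. The drift of $\ln n_i$ is thus $(Ax)_i+O(N^{-\gamma})$, and likewise for $\ln n'_i$. The martingale part of $\ln n_i$ has quadratic variation $O(SN^{-\gamma})$. By Doob's inequality it stays below $N^{-\gamma/3}$, as does the martingale part of each $x_i$.

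For two active levels, $|x_ix_j-x'_ix'_j|\le CXx'_ix'_j$. If either level is inactive, this difference is $O(N^{2\gamma-1})$. Since $A_{ij}$ vanishes for equal energies, we obtain
$$
X(s)\le CN^{-\gamma/3}+C\int_{s_*}^sY\,ds',\qquad Y(s)\le CN^{-\gamma/3}+C\int_{s_*}^shX\,ds' .
$$
We apply Gronwall's inequality to $X+\ell Y$, with $\ell=\sqrt{\ln N}$. By Eq. (23),
$$
X+\ell Y\le C\ell N^{-\gamma/3}\exp\Big(C\int_{s_*}^S(\ell^{-1}+\ell h)\,ds\Big)\le N^{-\gamma/3}e^{C\sqrt{\ln N}}\le N^{-\gamma/4}.
$$
The stopping threshold is therefore never reached. Finally, Eq. (24) for $Q_1=x'_0$, together with Eq. (22), shows that $x'_0(S)\to1$ when $L$ is large enough. We have proved the following result.

**Theorem 2.** *Under the assumptions of this section there is a $c>0$ with the following property. The process (1) can be coupled to independent unit exponential weights so that, for every $L$, the solution $n'$ of Eq. (2) satisfies*
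$$
\mathbb P\Big(\sup_{t\le L\ln N/N}\ \max_i|n_i(t)-n'_i(t)|\le N^{1-c}\Big)\to1 .
$$
*For large $L$ this interval covers the transfer of $N-o(N)$ atoms into the ground state.*

## V. CONCLUSION

Equation (2) with independent exponential weights contains the growth, scattering and evaporation processes, and has the same number of unknowns as the factorized equation. In both limits considered here it reproduces the master equation through the formation of the condensate, including the fluctuations from run to run.

In the thermodynamic limit the energy distribution equilibrates in a time of order one. The excess atoms are then shared at random among the lowest levels, and the ground state collects them in a time of order $1/(\kappa\Delta)$. Equations (20) and (21) describe this stage. They depend on the coolant only through $\kappa$, $\Delta$ and $N_0$.

The results concern the ideal gas, so they do not include the Bogoliubov dressing that Ref. [4] treats formally. Theorem 1 gives no rate of convergence. It also requires smooth coefficients and evaporation confined to an initial stage. The golden-rule coefficients of an extended gaseous coolant need not be smooth at low energies. Theorem 2 covers such coefficients in a fixed trap, but their thermodynamic limit is not treated here.
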